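\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fin}{\mathit{finite}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Ra}{\mathit{Ra}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Finite or Infinite Trees:\\ Explicit Solved Forms by Copying and Erasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Djelloul, Dao and Fr\"uhwirth on
the theory $T$ of finite or infinite trees with a relation $\fin(t)$: every
first-order formula can be transformed into $\true$, into $\false$, or into a
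disjunction of explicit solved forms which is equivalent to neither. In
particular, $T$ is complete. The original proof establishes the termination and
correctness of 16 rewriting rules on nested, annotated formulas. Ours needs only
unification and two operations. The first puts a renamed copy of a solved system
under each negation, after which the negated constraints depend only on the
parameters of the system. The second erases whatever the free variables cannot
reach. A single property of erasing simplifies existential conjunctions,
eliminates quantifiers in the presence of negations, and shows that solved forms
have solutions. Everything is proved directly from the five axioms of $T$.
\end{abstract}

\section{Introduction}

Constraints over finite or infinite trees describe data structures which may
contain cycles. G.~Huet~\cite{huet} solved conjunctions of equations over such
trees, and A.~Colmerauer~\cite{colm} added disequations. M.~Maher~\cite{maher}
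gave complete axiomatizations, reducing every formula to a Boolean combination
of existentially quantified conjunctions of equations. H.~Comon and
P.~Lescanne~\cite{cl} gave another decision procedure. Further proofs, for this
theory and for neighbouring ones, proceed by eliminating
quantifiers~\cite{bs,decomp,gp} or by Ehrenfeucht--Fra\"iss\'e
games~\cite{bt,cjks}.

Such a Boolean combination does not display its solutions, and it may be valid
or unsatisfiable without any visible sign of this. K.~Djelloul, T.~Dao and
T.~Fr\"uhwirth~\cite{ddf}, building on~\cite{dao}, proved more. In a theory $T$
which also has a relation $\fin(t)$, they transform every formula into $\true$,
into $\false$, or into a non-trivial disjunction of \emph{explicit solved
forms}, from which the solutions can be read. Their proof uses 16 rewriting
rules, six kinds of negation symbols carrying invariants, and a termination
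measure with ten components. F.~Zaiser and L.~Ong~\cite{zo} extended this
algorithm to sorts with finitely many constructors, and K.~Djelloul~\cite{full}
gave a constraint solver for decomposable theories.

We prove the theorem of~\cite{ddf} without a rewriting system. The idea can be
seen on the formula
\[
x=f(x,u)\wedge y=f(y,v)\wedge\neg(x=y).
\]
The equations determine $x$ and $y$ from the parameters $u$ and $v$, so we would
like the negated part to speak of $u$ and $v$ only. The cycles prevent us from
substituting terms for $x$ and $y$. We can, however, replace $x=y$ by
\[
\exists x'y'\,(x'=f(x',u)\wedge y'=f(y',v)\wedge x'=y'),
\]
since the copies $x',y'$ must take the values of $x,y$. This is again an
existential conjunction, and it simplifies to $v=u$. Once all negated parts have
been treated in this way, they can be handled without looking at the equations
outside them. Quantifier elimination then consists of erasing parts of the
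formula, and satisfiability is the special case in which everything is erased.

Several ingredients are old. We prove them again, and we do not claim them.
Property~\ref{solve} is Huet's unification, with finiteness treated as
in~\cite{ddf}. Reachability and the removal of unreachable variables come
from~\cite{dao,ddf}. The closest earlier argument is the completeness proof for
decomposable theories~\cite{decomp}. It contains an induction like ours, the
alternative in Property~\ref{head}, and the identity~(\ref{neg}), but it stops
at Boolean combinations. Expressing negative constraints in the parameters of a
solved system is classical when substitution is available~\cite{lmm,maher}.
Finally, rule~(15) of~\cite{ddf} moves the \emph{unreachable quantified} left
sides of a system under the negations. We copy \emph{all} its left sides,
including the free ones, and this is what lets us dispense with the annotated
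formulas and their invariants.

\subsection*{Overview of the paper}
Section~2 defines the trees. Section~3 gives the axioms of $T$ and its models.
Section~4 contains the proof, and ends by checking our solved forms against
those of~\cite{ddf}. One clause of the original definition cannot always be met
as it is worded, and we show how it must be read. Section~5 compares the proofs.
Our contributions are the separated blocks of Definition~\ref{sep}, the copying
which produces them, and the resulting proof of the whole theorem from one
erasing property.

\section{The structure of finite or infinite trees}

Fix a set $F$ of function symbols which contains a constant $c$ and infinitely
many non-constant symbols. A \emph{node} is a pair $(p,f)$, where $p$ is a word
of positive integers and $f\in F$. Its \emph{depth} is the length of $p$. On the
set $D$ of all sets of nodes, each $n$-ary symbol $f$ acts by
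\[
f(a_1,\dots,a_n)=\{(\varepsilon,f)\}\cup\{(ip,g)\mid 1\le i\le n,\ (p,g)\in a_i\}.
\]
A family $A\subseteq D$ is \emph{closed} if each of its members has the form
$f(a_1,\dots,a_n)$ with all $a_i\in A$. A \emph{tree} is a member of a closed
family, and a \emph{rational tree} is a member of a finite closed family. These
are the usual notions: the least closed family containing a tree is its set of
subtrees. The operations preserve the set $\Tr$ of trees and the set $\Ra$ of
rational trees.

\section{The extended theory $T$}

\subsection{Formal preliminaries}

We use first-order logic with equality, on the signature $F\cup\{\fin\}$. The
words \emph{implies} and \emph{equivalent} refer to all models of $T$. A
\emph{solution} of a formula in a model is an assignment which satisfies it. To
\emph{transform} a formula is to compute an equivalent formula without new free
variables. We write $\bar x$ for a possibly empty vector of variables.

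\subsection{The axioms of $T$}

The axioms are the universal closures of the following formulas:
\[
\begin{array}{ll}
{[1]}\quad & \neg(f(\bar x)=g(\bar y)),\\
{[2]} & f(\bar x)=f(\bar y)\rightarrow\bigwedge_i x_i=y_i,\\
{[3]} & \exists!\bar z\ \bigwedge_i z_i=t_i,\\
{[4]} & u=t\rightarrow\neg\fin(u),\\
{[5]} & \fin(f(\bar x))\leftrightarrow\bigwedge_i\fin(x_i).
\end{array}
\]
In [1], $f$ and $g$ are distinct. In [3], the $z_i$ are distinct and each $t_i$
is a function symbol applied to variables, which may include those of $\bar z$.
In [4], the term $t$ contains $u$ and is not a variable.

An individual of a model has \emph{head} $g$ if it is a value of the operation
$g$. By [1], it has at most one head. For each non-constant symbol $g$, let
\[
a_g=g(c,\dots,c),\qquad b_g=\text{the solution of } z=g(z,\dots,z).
\]
Both have head $g$. By [5], $c$ and $a_g$ satisfy $\fin$. By [4], $b_g$ does not.

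\subsection{The models of $T$}

\begin{theorem}\label{models}
If $\fin(a)$ means that $a$ has finitely many nodes, then $D$, $\Tr$ and $\Ra$
are models of $T$.
\end{theorem}

\begin{proof}
The set $f(a_1,\dots,a_n)$ determines $f$ and the $a_i$, and it is finite
exactly when all the $a_i$ are. This gives [1], [2] and [5]. If $u$ is finite
and $t$ is as in [4], then $t$ has more nodes than $u$, which gives [4]. The
equations of [3] prescribe the nodes of depth $0$ of the $z_i$, and prescribe
their nodes of depth $k+1$ in terms of the nodes of depth $k$ of the variables.
They thus have exactly one solution in $D$. If the values of the variables
outside $\bar z$ lie in a closed family, adding the values of $\bar z$ leaves
the family closed, and leaves it finite if it was. So [3] also holds in $\Tr$
and $\Ra$.
\end{proof}

\section{Solving first-order constraints in $T$}

\subsection{Discipline of the variables}

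The variables carry an effective linear order $\succ$ with no greatest element.
As in~\cite{ddf}, we keep the quantified variables of a formula distinct, and
each of them greater than the free variables and than the variables in whose
scope it is quantified. This is obtained by renaming, which we do tacitly
whenever formulas are combined. Fresh variables are taken greater than all those
in use, and the renaming of a formula which already obeys the discipline keeps
the relative order of its variables.

\subsection{Basic formula}

\begin{definition}
A \emph{basic formula} $\alpha$ is a finite conjunction, regarded as a set, of
\emph{atoms} of the forms
\[
u=v,\qquad u=f(v_1,\dots,v_n),\qquad \fin(u),
\]
where $u$, $v$ and the $v_i$ are variables. The empty conjunction is $\true$. A
\emph{leaf} of $\alpha$ is any variable which is not the left side of an
equation of $\alpha$. Draw an arc from the left side of each equation to each
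variable of its right side. A variable is \emph{reachable} from $u$ if a path,
possibly of length zero, leads to it from $u$.

The formula $\alpha$ is \emph{solved} if its equations have distinct left sides,
$u\succ v$ in each equation $u=v$, and $u$ is a leaf in each atom $\fin(u)$.
\end{definition}

\begin{property}\label{solve}
Every basic formula $\alpha$ can be transformed into $\false$ or into a solved
basic formula.
\end{property}

\begin{proof}
Compute the least equivalence relation $\sim$ on the variables of $\alpha$ such
that $u\sim v$ for each equation $u=v$, and $u_i\sim v_i$ for all $i$ whenever
$\alpha$ contains $u=f(u_1,\dots,u_n)$ and $v=f(v_1,\dots,v_n)$ with $u\sim v$.
By [2], the equations of $\alpha$ imply $u=v$ whenever $u\sim v$. If two
equations with equivalent left sides carry distinct function symbols, then
$\alpha$ is false by [1]. Otherwise let $\hat u$ be the least variable in the
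class of $u$. Replace the equations of $\alpha$ by the equivalent system which
contains $u=\hat u$ for each $u$ other than $\hat u$, and
$\hat u=f(\hat u_1,\dots,\hat u_n)$ for each old equation
$u=f(u_1,\dots,u_n)$. Equations of the second kind from the same class coincide,
so the left sides are now distinct.

Next consider each atom $\fin(u)$. Given the equations, it implies $\fin(v)$ for
every $v$ reachable from $u$, by [5]. Suppose that such a $v$ lies on a cycle.
Equations between variables are decreasing, so the cycle passes through a
function symbol, and $\alpha$ is false by [4]. If there is no such $v$, then [5]
and induction on the acyclic graph below $u$ allow us to replace $\fin(u)$ by
the atoms $\fin(v)$ for the leaves $v$ reachable from $u$.
\end{proof}

\begin{property}\label{det}
Let $\alpha$ be solved. The following hold in every model of $T$.
\begin{enumerate}
\item[(i)] Let $E$ be a set of equations of $\alpha$. Whatever the values of the
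other variables, exactly one choice of values for the left sides of $E$
satisfies $E$.
\item[(ii)] Two solutions of $\alpha$ which agree on $u$ agree on every variable
reachable from $u$.
\end{enumerate}
\end{property}

\begin{proof}
For (i), eliminate each equation $u=v$ of $E$ by substituting $v$ for $u$ in the
other right sides. The system stays solved, and [3] applies to what remains.
For (ii), apply [2] along a path.
\end{proof}

\subsection{Reduced formula}

\begin{definition}
A \emph{positive formula} is a formula $\exists\bar y\,\beta$ with $\beta$
basic. It is \emph{reduced} if $\beta$ is solved and each variable of $\bar y$
is reachable from a free variable.
\end{definition}

Every atom contains a variable, so the only reduced formula without free
variables is $\true$, with an empty prefix.

\begin{property}\label{head}
Let $\gamma=\exists\bar y\,\beta$ be reduced, and let $u$ be a free variable
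which occurs in an equation of $\beta$. Fix a model and values for the other
free variables. Then there is at most one symbol $g$ such that some value of $u$
with head $g$ satisfies $\gamma$.
\end{property}

\begin{proof}
If $\beta$ contains $u=f(\bar v)$, then $g$ must be $f$. In the other two cases,
at most one value of $u$ satisfies $\gamma$. If $\beta$ contains $u=v$, then
$u\succ v$, so $v$ is another free variable by the discipline. If $u$ is a leaf,
it occurs in a right side, and so it is reachable from a free variable $w$ which
is not a leaf. The value of $w$ determines that of $u$, by
Property~\ref{det}(ii).
\end{proof}

\subsection{Explicit solved form}

\begin{definition}\label{sep}
A \emph{block} is a formula
\[
\exists\bar x\,\Bigl(\alpha\wedge\bigwedge_{i=1}^n\neg\gamma_i\Bigr),
\qquad n\ge 0,
\]
where $\alpha$ is basic and each $\gamma_i=\exists\bar y_i\,\beta_i$ is
positive. It is \emph{separated} if
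\begin{enumerate}
\item[(S1)] $\alpha$ is solved and each $\gamma_i$ is reduced;
\item[(S2)] the free variables of each $\gamma_i$ are leaves of $\alpha$;
\item[(S3)] each $\beta_i$ contains an atom which is not in $\alpha$;
\item[(S4)] each $\beta_i$ implies all the atoms $\fin(u)$ of $\alpha$.
\end{enumerate}
An \emph{explicit solved form} is a separated block in which
$\exists\bar x\,\alpha$ is reduced.
\end{definition}

The solutions of an explicit solved form are read as follows. Give the leaves of
$\alpha$ any values which respect its atoms $\fin(u)$ and falsify the
$\gamma_i$. The equations of $\alpha$ then determine all the other values.
Condition (S4) plays no part in the elimination of quantifiers. We carry it
along because~\cite{ddf} asks for it.

\begin{property}[Erasing]\label{erase}
Every separated block can be transformed into an explicit solved form.
\end{property}

\begin{proof}
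Call a variable of $\bar x$ \emph{idle} if it is not reachable in $\alpha$ from
a variable outside $\bar x$. An equation of $\alpha$ which contains an idle
variable has an idle left side.

\emph{Step 1: the idle left sides.} Let $E$ be the set of equations of $\alpha$
whose left sides are idle, and let $\bar z$ list these left sides. The variables
of $\bar z$ occur in no other equation of $\alpha$, in no atom $\fin(u)$ of
$\alpha$ by (S1), and in no $\gamma_i$ by (S2). Since $\exists\bar z\,E$ is true
by Property~\ref{det}(i), we may erase $\bar z$ and $E$. The block stays
separated.

\emph{Step 2: the idle leaves.} The remaining idle variables occur in no
equation of $\alpha$. We remove them one at a time. Let $u$ be one of them. If
$\alpha$ contains $\fin(u)$, first erase this atom from every $\beta_i$. The new
block is equivalent to the old one, and the $\gamma_i$ stay reduced.

Fix a model and values for the variables other than $u$. For each non-constant
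symbol $g$, try for $u$ the value $a_g$ if $\alpha$ contains $\fin(u)$, and the
value $b_g$ otherwise. Each $\gamma_i$ which still contains $u$ holds for at
most one $g$. If $u$ occurs in an equation of $\beta_i$, this is
Property~\ref{head}. If it does not, then $\beta_i$ contains $\fin(u)$, so
$\alpha$ does not, and every $b_g$ falsifies $\gamma_i$. As there are infinitely
many $g$, some value of $u$ satisfies all the conjuncts of the block which
contain $u$. We may therefore erase $u$ and these conjuncts.

Conditions (S1) and (S2) clearly persist. So does (S3), because the only atom
erased from a surviving $\beta_i$ belonged to $\alpha$. So does (S4), because a
solution of a surviving $\beta_i$ becomes a solution of the old $\beta_i$ when
$u$ is given the value $c$.

In the end no idle variable is left. Only equations with idle left sides have
been erased from $\alpha$, so the other variables of $\bar x$ are still
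reachable from free variables.
\end{proof}

\begin{corollary}\label{reduce}
Every positive formula can be transformed into $\false$ or into a reduced
formula.
\end{corollary}

\begin{proof}
Property~\ref{solve} gives $\false$ or a separated block with $n=0$. Apply
Property~\ref{erase}.
\end{proof}

\begin{corollary}\label{sat}
A separated block has a solution in every model of $T$.
\end{corollary}

\begin{proof}
Its existential closure is a separated block, which Property~\ref{erase}
transforms into an explicit solved form without free variables. In this form,
$\exists\bar x\,\alpha$ is reduced and has no free variable, so it is $\true$
and $\bar x$ is empty. The same then holds for every $\gamma_i$, so $n=0$ by
(S3). Hence the closure is equivalent to $\true$.
\end{proof}

\subsection{Solving a block}

\begin{property}[Copying]\label{copy}
Every block can be transformed into $\false$ or into an explicit solved form.
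\end{property}

\begin{proof}
By Property~\ref{solve} we may assume that $\alpha$ is solved. Let $\bar z$ list
all the left sides of its equations, free or quantified. For each $i$, take
fresh variables $\bar z'$ and put
\[
\gamma_i^*=\exists\bar z'\,(\alpha\wedge\gamma_i)_{\bar z\leftarrow\bar z'},
\]
where the subscript denotes substitution. The free variables of $\gamma_i^*$ are
leaves of $\alpha$. The atoms $\fin(u)$ of $\alpha$ concern leaves, so they are
not renamed and $\gamma_i^*$ implies them. Moreover,
\[
T\models\alpha\rightarrow(\gamma_i\leftrightarrow\gamma_i^*).
\]
Indeed, in a solution of $\alpha$, the copy of $\alpha$ holds exactly when
$\bar z'$ takes the values of $\bar z$, by Property~\ref{det}(i).

We may thus replace each $\gamma_i$ by $\gamma_i^*$. This formula is positive
once its quantifiers are moved to the front. Reduce it by
Corollary~\ref{reduce}, and drop its negation from the block if the result is
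$\false$. Now (S1), (S2) and (S4) hold. If (S3) fails for some $i$, then
$\alpha$ implies the new $\gamma_i$ and the block is false. Otherwise the block
is separated, and Property~\ref{erase} applies.
\end{proof}

\begin{example}
Let $y\succ v\succ x\succ u$, and consider the block
\[
\exists vy\,\bigl(x=f(x,u)\wedge y=f(y,v)\wedge\fin(v)\wedge\neg(x=y)\bigr).
\]
Copying replaces $x=y$ by
\[
\exists x'y'\,\bigl(x'=f(x',u)\wedge y'=f(y',v)\wedge\fin(v)\wedge x'=y'\bigr),
\]
which reduces to $v=u\wedge\fin(u)$. The block is now separated, and $y$ and $v$
are idle. Step~1 erases $y$ and its equation. Step~2 erases $v$, the atom
$\fin(v)$ and the negated formula. The result is $x=f(x,u)$.
\end{example}

\subsection{The solving algorithm}

\begin{property}\label{disj}
Every formula can be transformed into a finite, possibly empty, disjunction of
explicit solved forms.
\end{property}

\begin{proof}
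By Property~\ref{copy}, it is enough to obtain a disjunction of blocks. We use
induction on the formula, written with $\wedge$, $\exists$ and $\neg$. An atomic
formula becomes positive when its subterms are named by quantified variables.
The conjunction of two blocks is a block once their prefixes are merged, and a
block preceded by $\exists x$ is a block. Since $\wedge$ and $\exists$
distribute over $\vee$, these two cases are settled.

For negation, by De Morgan's law and the case of $\wedge$, it is enough to
negate one block. By Property~\ref{copy}, we may assume that it is an explicit
solved form. For given values of the free variables, at most one value of
$\bar x$ satisfies $\alpha$, by Property~\ref{det}(ii). Hence
\begin{equation}\label{neg}
\neg\exists\bar x\,\Bigl(\alpha\wedge\bigwedge_{i=1}^n\neg\exists\bar y_i\,\beta_i\Bigr)
\ \leftrightarrow\
(\neg\exists\bar x\,\alpha)\vee\bigvee_{i=1}^n\exists\bar x\bar y_i\,(\alpha\wedge\beta_i),
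\end{equation}
and the right side is a disjunction of blocks.
\end{proof}

To solve a formula $\varphi$, proceed as follows.
\begin{enumerate}
\item[(1)] By Property~\ref{disj}, transform $\varphi$ into a disjunction $\Phi$,
and $\neg\varphi$ into a disjunction $\Phi'$.
\item[(2)] If $\Phi$ is empty, answer $\false$. If $\Phi'$ is empty, answer
$\true$. Otherwise answer $\Phi$.
\end{enumerate}
The second disjunction is there because a disjunction of explicit solved forms,
such as $\fin(x)\vee\neg\fin(x)$, can be valid.

\begin{theorem}\label{main}
This algorithm transforms every formula into $\true$, into $\false$, or into a
disjunction of explicit solved forms which has at least one free variable and is
equivalent to neither $\true$ nor $\false$. In the last case, the formula has
both solutions and non-solutions in every model of $T$.
\end{theorem}

\begin{proof}
The answer is equivalent to $\varphi$ and has no new free variable. In the last
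case, $\Phi$ and $\Phi'$ are both non-empty, so both have a solution in every
model by Corollary~\ref{sat}. Since $T$ has a model by Theorem~\ref{models},
$\Phi$ has a free variable and is equivalent to neither $\true$ nor $\false$.
\end{proof}

A formula without free variables cannot fall under the last case, and $T$ has a
model. We conclude:

\begin{corollary}
The theory $T$ is complete and decidable.
\end{corollary}

\subsection{Agreement with the original solved forms}

Theorem~\ref{main} is Theorem~4.7.1 of~\cite{ddf}, provided that our explicit
solved forms meet the six conditions of Definition~4.4.1 there. The first four
say that $\alpha$ and the $\beta_i$ are solved, that each $\beta_i$ stays solved
when the equations of $\alpha$ are added to it, and that the variables of
$\bar x$ and of each $\bar y_i$ are reachable. They follow from (S1), (S2) and
the fact that $\exists\bar x\,\alpha$ is reduced. The sixth is (S3).

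The fifth asks, for each atom $\fin(u)$ of $\alpha$, that $\beta_i$ contain
$\fin(v)$ for \emph{some} leaf $v$ reachable from $u$ in $\alpha\wedge\beta_i$,
possibly $u$ itself. Our forms contain $\fin(v)$ for \emph{every} such leaf. By
(S2), the paths from $u$ lie in $\beta_i$. If $\fin(v)$ were missing, we could
give $v$ a value $b_g$, give the other leaves of $\beta_i$ the value $c$, and
solve the equations of $\beta_i$. By [5], this solution of $\beta_i$ would
falsify $\fin(u)$, contrary to (S4).

When no leaf is reachable from $u$, we read the fifth condition as vacuous. The
following remark shows that some such allowance is necessary. The matter is one
of wording, since rule~(10) of~\cite{ddf} itself deletes $\fin(u)$ in the
presence of $u=c$.

\begin{remark}
The formula $\fin(u)\wedge\neg(u=c)$ cannot be transformed into a disjunction of
blocks obeying all six conditions to the letter. Suppose that it can, and take a
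non-constant symbol $g$ which does not occur in the result. Some disjunct holds
at $u=a_g$. By the discipline, a reduced formula with no free variable other
than $u$ is $\true$, or is $\fin(u)$, or contains an equation $u=f(\bar v)$.
Apply this first to $\exists\bar x\,\alpha$ and then to the $\gamma_i$. Since
the disjunct holds at $a_g$, the vector $\bar x$ is empty, $\alpha$ is $\true$
or $\fin(u)$, and each $\beta_i$ contains an equation $u=f(\bar v)$ with
$f\neq g$. Since it fails at $b_g$, $\alpha$ is $\fin(u)$. Since it fails at
$c$, some $\beta_i$ contains $u=c$. No leaf is then reachable from $u$ in
$\alpha\wedge\beta_i$.
\end{remark}

\section{Discussion and conclusion}

The shortness of the proof comes from condition (S2). In~\cite{ddf}, each
negated formula repeats the equations above it, on the same variables. Solving
it disturbs these equations, so they have to be restored and then compared with
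the originals. This is the purpose of rules (12)--(14), of Properties~4.2.4
and~4.2.5, and of the invariants attached to the negation symbols. Our copy has
its own variables, so nothing has to be restored. Neither do we have to
transform nested negations, so a structural induction replaces the termination
measure.

Condition (S2) also makes the existential closure of a solved form an ordinary
input for Property~\ref{erase}. That one property thus replaces three arguments
of~\cite{ddf}: the simplification of positive formulas (Property~4.2.11), the
correctness of rule~(15), and the separate proof that solved formulas are
non-trivial (Property~4.4.3). Compared with the proof by
decomposability~\cite{decomp}, we need no special quantifiers and no abstract
class of theories, and the explicit solutions come out of the same argument as
completeness.

We have not implemented the algorithm and make no claim about its speed. The
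problem has non-elementary complexity~\cite{vor}, and the early removal of
inconsistent subformulas in~\cite{ddf} remains useful in practice.

\end{document}
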